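\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}

\title{Iterative proportional fitting\\ without limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In use since the 1940s, iterative proportional fitting adjusts a table to a list of prescribed marginals by rescaling it to each of them in turn. It converges when the prescriptions are consistent. When they are not, it is observed to approach a limit cycle with one table for each marginal. This is a theorem for two marginals. Its validity for more marginals has been an open problem, as has the corresponding statement for the MART and OSEM algorithms of tomography.

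We show that the statement is false. We give a table with seven cells and three marginals on which all three algorithms fail to approach such a cycle, and the failure persists under perturbation. It also occurs when the uniform three-way table is fitted to strictly positive, pairwise consistent two-way marginals.

Our method is to use the fitting step, which we describe by the factorisation into mass and normalisation from the theory of weakly Markov categories, as an instruction for computing. In this way we prove that fitting with four marginals simulates exactly every rational map of a cube into its interior, and that with three marginals it simulates every continuous self-map of a cube to any accuracy. In particular, three marginals can produce a continuum of accumulation points, whereas two produce at most two.
\end{abstract}

\section{Introduction}

\emph{Iterative proportional fitting} (IPF) entered statistics with the work of Deming and Stephan~\cite{DS}, and is also known as raking and as Sinkhorn's algorithm~\cite{Sinkhorn}. One is given a non-negative table and $k$ target marginals. One rescales the table so that it has the first marginal, then the second, and so on cyclically. Csisz\'ar~\cite{Csiszar} proved that the resulting sequence converges whenever some table, with support inside that of the initial one, has all $k$ marginals.

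Targets that come from noisy measurements or from separate sources need not be consistent, and then the sequence cannot converge. What one sees in practice is that it splits into $k$ convergent subsequences, one for each marginal, whose limits form a \emph{limit cycle}. The \emph{limit cycle problem} asks whether this always happens.

For $k=2$ the answer is positive. This was proved by Gietl and Reffel~\cite{GR}, building on Csisz\'ar and Tusn\'ady~\cite{CT}, and the two limits have since been described in detail~\cite{Aas,BL,BV}. For general $k$, the cycles were studied by Vomlel~\cite{VomlelThesis,Vomlel} in connection with the integration of inconsistent data. The problem arose separately in tomography, where the algorithms MART~\cite{GBH} and OSEM~\cite{HL} both contain IPF as a special case. Byrne~\cite{Byrne96,Byrne08} has pointed out that such multiplicative methods exhibit limit cycles on inconsistent data, and that a proof is missing. The additive analogue is true: cyclic orthogonal projections approach a limit cycle, both for hyperplanes~\cite{Tanabe} and for compact convex sets~\cite{GPR} in $\R^n$. Bifurcations are known for MART with an additional power parameter~\cite{YIFU}, but for IPF with $k\geq3$ we know of no earlier proof or counterexample.

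Here we answer the problem in the negative for every $k\geq 3$. The counterexample has seven cells and can be checked by hand (Theorem~\ref{thm:seven}). It also settles the question for MART and OSEM, even with strictly positive system matrices (Corollary~\ref{cor:mart}). Neither zeros nor a special initial table are needed (Theorem~\ref{thm:positive}).

We then show how much more complicated the behaviour can be. With four marginals, IPF reproduces exactly any rational dynamical system that maps a cube into its interior. With three, it reproduces any continuous one up to an arbitrarily small error per iteration (Theorem~\ref{thm:main}). As a consequence, the statement cannot be repaired by allowing longer cycles (Corollary~\ref{cor:chaos}).

\paragraph*{Probability without normalisation}
We describe IPF using an idea of Fritz, Gadducci, Perrone and Trotta~\cite{FGPT}. They replace probability measures by non-zero measures, and observe that the possible masses of a kernel then form a \emph{group}. Every kernel is therefore the product of its mass and a uniquely determined normalisation. We need only this part of their theory, and only for finite sets.

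A step of IPF keeps the normalisation of a kernel and replaces its mass. We store data in normalisations and treat the target masses as a program. Since normalising multiplies by the inverse of the mass, a step computes the reciprocal of a sum. Since the new mass is an arbitrary group element, the result can be handed to the next step on any scale, so that a cell which is negligible in one step may dominate the next. All our constructions combine these two operations.

\paragraph*{Outline}
Section~\ref{sec:background} recalls masses and normalisations and expresses IPF in these terms. Section~\ref{sec:counter} contains the counterexample and its strictly positive variants. Section~\ref{sec:computing} proves the simulation theorem and derives its consequences. Section~\ref{sec:future} lists the questions that we leave open.

\section{Background}\label{sec:background}

We first fix the language in which the algorithm will be analysed.

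\subsection{Mass and normalisation}

Consider the Kleisli category of the monad of non-zero measures, restricted to finite sets. A morphism $f\colon X\to Y$ is a non-negative matrix $f(y|x)$ with no zero column. An \emph{effect} on $X$ is a morphism $X\to1$, that is, a function $X\to(0,\infty)$. The effects on $X$ form a group under pointwise multiplication, which is what it means for this category to be \emph{weakly Markov}. They act on morphisms by $(a\cdot f)(y|x)=a(x)f(y|x)$.

\begin{proposition}[{\cite[Section~3.2]{FGPT}}]\label{prop:norm}
Every morphism $f$ has a unique factorisation $f=m_f\cdot n_f$ into an effect $m_f$, its \emph{mass}, and a stochastic matrix $n_f$, its \emph{normalisation}. In particular $n_{a\cdot f}=n_f$ for every effect $a$.
\end{proposition}

Explicitly, $m_f(x)=\sum_y f(y|x)$ and $n_f=m_f^{-1}\cdot f$.

\subsection{Proportional fitting}

\begin{definition}
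A \textbf{scheme with $k$ marginals} consists of a finite set $\Omega$ of \textbf{cells}, surjections $\pi_i\colon\Omega\to X_i$, and effects $r_i$ on $X_i$, for $i=1,\dots,k$. The fibre $\pi_i^{-1}(x)$ is called a \textbf{block}, and $r_i(x)$ is its \textbf{target}. A \textbf{table} is an element $p\in(0,\infty)^\Omega$.
\end{definition}

For each $i$, a table $p$ determines a morphism $p^{(i)}\colon X_i\to\Omega$, which sends $x$ to the restriction of $p$ to the block over $x$. The mass of $p^{(i)}$ is the $i$-th marginal of $p$.

\begin{definition}
The \textbf{fitting map} $T_i$ is defined by $(T_ip)^{(i)}=r_i\cdot n_{p^{(i)}}$, that is,
\[
 (T_ip)(\omega)=p(\omega)\,\frac{r_i(\pi_i\omega)}{\sum_{\omega':\,\pi_i\omega'=\pi_i\omega}p(\omega')}.
\]
The fraction is the \textbf{multiplier} of the block. \textbf{Step} $t$ of IPF, for $t=1,2,\dots$, applies the map $T_i$ with $i\equiv t \pmod k$. A \textbf{round} is the composite $T=T_k\circ\dots\circ T_1$. We say that IPF started at $p$ \textbf{approaches a limit cycle} if, for each $i$, the tables obtained after the steps $t\equiv i\pmod k$ converge in $\R^\Omega$.
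\end{definition}

To exclude a limit cycle it is thus enough to show that the sequence $T^np$ does not converge. The following facts will be used throughout.

\begin{proposition}\label{prop:rules}
In every scheme:
\begin{enumerate}
\item a step preserves the ratio of the masses of two cells in the same block;
\item a cell that forms a block by itself is \emph{reset} to the target of that block;
\item replacing each $r_i$ by $c_ir_i$, for constants $c_i>0$, multiplies the table after each step $t\equiv i$ by $c_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first two claims are read off the formula. By Proposition~\ref{prop:norm} we have $T_i(cp)=T_ip$ for every constant $c>0$, and the third claim follows by induction on $t$.
\end{proof}

By the third claim, we lose nothing by working with unnormalised targets. Every example below becomes one with probability distributions as targets once each $r_i$ is divided by its total.

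\begin{example}
If $\Omega\subseteq X_1\times\dots\times X_k$ and the $\pi_i$ are the projections, we obtain the fitting of a $k$-way table with support $\Omega$ to one-way marginals. If $\Omega=A\times B\times C$ and the $\pi_i$ are the projections to $A\times B$, $B\times C$ and $A\times C$, we obtain the classical fitting of a three-way table to two-way marginals.
\end{example}

\begin{example}\label{ex:mart}
Let $A$ be a non-negative matrix with columns indexed by $\Omega$, and let $b$ be a positive data vector. A sweep of MART applies the first update below to each row $j$ in turn. A sweep of OSEM applies the second to each set $J$ in a fixed ordered partition of the rows:
\[
 p_\omega\longmapsto p_\omega\Big(\frac{b_j}{(Ap)_j}\Big)^{A_{j\omega}},
 \qquad\qquad
 p_\omega\longmapsto \frac{p_\omega}{\sum_{j\in J}A_{j\omega}}\sum_{j\in J}A_{j\omega}\frac{b_j}{(Ap)_j}.
\]
Given a scheme, let the rows of $A$ be the indicator functions of its blocks, grouped by marginal, and let $b$ list the targets. Since the blocks of one marginal partition $\Omega$, a sweep of either algorithm is exactly the round $T$.
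\end{example}

\section{Three marginals without a limit cycle}\label{sec:counter}

The scheme of this section is a planar image observed along its rows, columns and antidiagonals.

\subsection{The seven-cell scheme}

\begin{definition}\label{def:seven}
Let $\Omega\subset\Z^2$ consist of the points
\[
 f=(0,0),\quad g=(0,1),\quad x=(0,9),\quad e=(1,0),\quad u=(1,5),\quad h=(2,1),\quad v=(4,5).
\]
The maps $\pi_1,\pi_2,\pi_3$ send $(\alpha,\beta)$ to $\alpha$, $\beta$ and $\alpha+\beta$. The blocks and targets are
\[
\begin{array}{c|c|c}
 X_1&\text{block}&r_1\\\hline
 0&f,g,x&10^8\\ 1&e,u&10^5\\ 2&h&10^8\\ 4&v&1
\end{array}
\qquad\quad
\begin{array}{c|c|c}
 X_2&\text{block}&r_2\\\hline
 0&f,e&1\\ 1&g,h&10^4\\ 5&u,v&10^2\\ 9&x&1
\end{array}
\qquad\quad
\begin{array}{c|c|c}
 X_3&\text{block}&r_3\\\hline
 0&f&1\\ 1&e,g&1\\ 3&h&1\\ 6&u&10^{-7}\\ 9&v,x&10^3
\end{array}
\]
\end{definition}

We use the name of a cell also for its mass. At the end of a round the table has third marginal $r_3$. The tables with this marginal are parametrised homeomorphically by the two ratios
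\[
 y=e/g,\qquad z=v/x.
\]
Define the intervals
\[
 Y_-=[9\cdot10^{-8},\,5\cdot10^{-5}],\quad Y_+=[0.013,\,0.06],\quad
 Z_-=[10^{-7},\,0.6],\quad Z_+=[55,\,101].
\]
They give four disjoint compact sets of such tables, which we index modulo $4$:
\[
 B_0=Y_-\times Z_-,\quad B_1=Y_+\times Z_-,\quad B_2=Y_+\times Z_+,\quad B_3=Y_-\times Z_+.
\]

\begin{theorem}\label{thm:seven}
The round $T$ maps each rectangle $B_j$ into the interior of the rectangle $B_{j+1}$, and it maps the constant table into $B_0$. Hence IPF started at the constant table does not approach a limit cycle.
\end{theorem}

\begin{proof}
Start from a table with third marginal $r_3$, so that
\[
 f=1,\qquad u=10^{-7},\qquad g=\frac1{1+y},\qquad e=\frac y{1+y},\qquad x=\frac{10^3}{1+z}.
\]
Put $S=1+g+x$. The first step gives
\[
 f_1=\frac{10^8}{S},\quad g_1=\frac{10^8g}{S},\quad e_1=\frac{10^5e}{e+10^{-7}},\quad
 u_1=\frac{10^{-2}}{e+10^{-7}},\quad h_1=10^8,\quad v_1=1.
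\]
The second gives
\[
 e_2=\frac1{1+f_1/e_1},\qquad g_2=\frac{10^4}{1+h_1/g_1},\qquad v_2=\frac{100}{1+u_1},\qquad x_2=1.
\]
The third step preserves $e_2/g_2$ and $v_2/x_2$. The new ratios are therefore
\begin{equation}\label{eq:rec}
 y'=10^{-4}\,\frac{1+S/g}{1+10^3(1+10^{-7}/e)/S},
 \qquad
 z'=\frac{100}{1+10^{-2}/(e+10^{-7})}.
\end{equation}
On all four rectangles we have $1\leq 1/g\leq1.06$ and $1\leq1+10^{-7}/e\leq2.12$. We obtain the following estimates.
\begin{itemize}
\item If $z\in Z_+$, then $11\leq S\leq20$, and so
\[
 6\cdot10^{-6}<\frac{10^{-4}\cdot12}{1+2120/11}\leq y'\leq\frac{10^{-4}\cdot22.2}{51}<4.4\cdot10^{-5}.
\]
\item If $z\in Z_-$, then $626\leq S\leq1002$, and so
\[
 0.014<\frac{10^{-4}\cdot627}{1+2120/626}\leq y'\leq\frac{10^{-4}\cdot1064}{1+1000/1002}<0.054.
\]
\item If $y\in Y_-$, then $199\leq u_1\leq10^5$, and so $9\cdot10^{-4}<z'\leq0.5$.
\item If $y\in Y_+$, then $e>0.0128$ and $u_1<0.79$, and so $55.8<z'<100$.
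\end{itemize}
Thus, for all signs $s$ and $t$, the rectangle $Y_s\times Z_t$ is sent into the interior of $Y_{-t}\times Z_s$. This is the first claim.

Starting from the constant table, the first two steps give $e_2=3/2003$, $g_2=2500$, $v_2=100/50001$ and $x_2=1$. After one round we therefore have $5\cdot10^{-7}<y<6\cdot10^{-7}$ and $10^{-3}<z<2\cdot10^{-3}$, which is a point of $B_0$. The subsequent rounds visit each of four disjoint compact sets infinitely often, so they do not converge.
\end{proof}

\begin{remark}
For intermediate values, \eqref{eq:rec} reads $y'\approx10^{-7}x^2$ and $x'\approx0.1/y$. The square appears because the inverse mass $1/S$ is written into both $f$ and $g$, and the two copies are combined two steps later. Two rounds thus act roughly as $x\mapsto10^6/x^2$, whose fixed point is repelling.
\end{remark}

Since $T_3\circ T_3=T_3$, repeating the last marginal gives a counterexample for every $k\geq3$.

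\subsection{Examples with strictly positive data}

The strict inclusions in Theorem~\ref{thm:seven} leave room for errors.

\begin{lemma}\label{lem:robust}
There are disjoint compact sets $K_0,\dots,K_3\subset(0,\infty)^\Omega$ and $\delta>0$ such that $T(K_j)\subseteq B_{j+1}$, and every point of $\R^\Omega$ within distance $\delta$ of $B_j$ belongs to $K_j$.
\end{lemma}
\begin{proof}
The round $T$ is a continuous map from $(0,\infty)^\Omega$ to the space of tables with third marginal $r_3$. By Theorem~\ref{thm:seven}, $T^{-1}(B_{j+1})$ is a neighbourhood of the compact set $B_j$. Take for $K_j$ the closed $\delta$-neighbourhood of $B_j$, with $\delta$ small.
\end{proof}

We write $K$ for the union of the $K_j$.

\begin{corollary}\label{cor:mart}
There is a non-empty open set of strictly positive $13\times7$ matrices $A$ and positive data $b$ for which neither the sweeps of MART nor those of OSEM with three subsets converge, when started at the constant vector $1$.
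\end{corollary}
\begin{proof}
Let $(A_0,b_0)$ be associated with the seven-cell scheme as in Example~\ref{ex:mart}. For non-negative $(A,b)$ near $(A_0,b_0)$, a sweep of either algorithm depends continuously on $(A,b,p)$. If $(A,b)$ is near enough, the sweep is therefore within $\delta$ of $T$ on the compact set $K\cup\{1\}$. It then maps $1$ into $K_0$ and each $K_j$ into $K_{j+1}$.
\end{proof}

For IPF itself, the zeros can be removed by passing to two-way marginals.

\begin{theorem}\label{thm:positive}
There are three strictly positive rational two-way probability marginals for a $14\times14\times14$ table, all of whose one-way marginals are uniform, such that IPF started at the uniform table does not approach a limit cycle.
\end{theorem}

\begin{proof}
Let $G=\Z/14\Z$, and regard $\Omega$ as a subset of $G^2$. The sums $\alpha+\beta$ with $\alpha\in X_1$ and $\beta\in X_2$ are, row by row,
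\[
 \mathbf0,\mathbf1,5,\mathbf9;\qquad \mathbf1,2,\mathbf6,10;\qquad 2,\mathbf3,7,11;\qquad 4,5,\mathbf9,13,
\]
where the elements of $X_3$ are in bold. Hence
\begin{equation}\label{eq:induced}
 \Omega=\{(\alpha,\beta)\in G^2:\alpha\in X_1,\ \beta\in X_2,\ \alpha+\beta\in X_3\}.
\end{equation}
Extend each $r_i$ to $G$ by a rational value $\varepsilon\in(0,1]$, and consider the scheme on $G^2$ given by $\alpha$, $\beta$ and $\alpha+\beta$. Call the blocks over $X_i$ \emph{large} and the others \emph{small}. By~\eqref{eq:induced}, a cell lies outside $\Omega$ exactly when it lies in some small block.

Start from the constant table. After two steps, $\alpha$ and $\beta$ are independent up to normalisation: the table is $r_1(\alpha)r_2(\beta)/R$, where $R=\sum_{\alpha\in G}r_1(\alpha)$. All values of $r_1$ and $r_2$ are at most $R$, so cells with $\alpha\notin X_1$ or $\beta\notin X_2$ have mass at most $\varepsilon$. By~\eqref{eq:induced}, these include all the cells outside $\Omega$ that lie in a large block of the third marginal. Consequently, as $\varepsilon\to0$, the multipliers of the large blocks in the third step stay bounded. Moreover, the restriction to $\Omega$ of the resulting table tends to the point $(y,z)=(10^{-7},10^{-6})$ of $B_0$.

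Fix $\lambda>1$ exceeding this bound, and exceeding all multipliers in rounds of the seven-cell scheme started in $K$. Call a round on $\Omega$ \emph{$\theta$-perturbed} if a number in $[0,\theta]$ is added to the denominator of each multiplier. By compactness there is $\theta>0$ such that every $\theta$-perturbed round started at $p\in K$ has all multipliers at most $\lambda$ and ends within $\delta$ of $Tp$. Choose $\varepsilon$ so small that $14\lambda^2\varepsilon\leq\theta$ and that the restriction to $\Omega$ after the first round lies in $K_0$.

We claim that, from the third step on,
\begin{enumerate}
\item a cell outside $\Omega$ that was last fitted in a small block $s$ steps ago, where $s\in\{0,1,2\}$, has mass at most $\lambda^s\varepsilon$;
\item after round $n$, the restriction of the table to $\Omega$ lies in $K_{n-1}$.
\end{enumerate}
Both statements hold after the third step. As long as the first holds, the cells outside $\Omega$ contribute at most $14\lambda^2\varepsilon\leq\theta$ to any block. The next step on $\Omega$ is then part of a $\theta$-perturbed round started in $K$, so the large blocks have multipliers at most $\lambda$. Cells in small blocks receive mass at most $\varepsilon$. The first statement is thus preserved, and Lemma~\ref{lem:robust} gives the second at the end of the round. This proves the claim by induction, so the rounds on $G^2$ do not converge.

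Finally, associate with a table $p$ on $G^2$ the table $P(i,j,l)=p(j-i,l-j)$ on $G^3$, and prescribe the two-way marginals
\[
 R_1(i,j)=r_1(j-i),\qquad R_2(j,l)=r_2(l-j),\qquad R_3(i,l)=r_3(l-i).
\]
The map $(i,j,l)\mapsto(j-i,l-j)$ sends each block bijectively onto a block of the corresponding marginal on $G^2$, with the same target. Hence $p\mapsto P$ commutes with every step. Each $R_i$ is strictly positive and has constant one-way marginals. Normalising the $R_i$ by Proposition~\ref{prop:rules} completes the proof.
\end{proof}

\section{Computing by normalisation}\label{sec:computing}

The seven-cell scheme squares a number and inverts it. To carry out arbitrary computations, we represent a number $x\in[0,1]$ by the normalised measure $(x,1-x)$. A computation will alternate between forming unnormalised measures linearly and normalising them. All polynomials in this section have rational coefficients.

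\begin{definition}
A function on a cube $[0,1]^d$ is \textbf{elementary} if it has the form $N/(N+N')$, where $N$ and $N'$ are affine functions that are strictly positive on the cube. A \textbf{layer} is a map between cubes whose coordinates are elementary. A \textbf{circuit of depth $D$} is a composite of $D$ layers.
\end{definition}

\begin{definition}
A map $[0,1]^d\to(0,1)^{d'}$ is \textbf{admissible} if each of its coordinates is a quotient of polynomials whose denominator has no zero on $[0,1]^d$.
\end{definition}

Every circuit is admissible, and we shall see that the converse holds too.

\subsection{Main result}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item\label{it:four} Let $F\colon[0,1]^d\to(0,1)^d$ be admissible. There are a scheme with four marginals and rational targets, an integer $m\geq1$ and a linear map $\varphi\colon\R^\Omega\to\R^d$ such that $\varphi(T^np)\in(0,1)^d$ and
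\[
 \varphi(T^{n+m}p)=F\big(\varphi(T^np)\big)
\]
for every table $p$ and every $n\geq1$. Moreover, for every $x\in(0,1)^d$ there is a table $p_x$ with $\varphi(T^{nm}p_x)=F^n(x)$ for all $n\geq0$.

\item\label{it:three} Let $F\colon[0,1]^d\to[0,1]^d$ be continuous and let $\delta>0$. There are a scheme with three marginals and rational targets, an integer $m\geq1$ and a linear map $\varphi\colon\R^\Omega\to\R^d$ such that
\begin{equation}\label{eq:approx}
 \varphi(T^np)\in(0,1)^d\qquad\text{and}\qquad
 \big\|\varphi(T^{n+m}p)-F\big(\varphi(T^np)\big)\big\|<\delta
\end{equation}
for every table $p$ and all sufficiently large $n$. Moreover, there is a continuous family of tables $p_x$, for $x\in(0,1)^d$, with $\varphi(p_x)=x$ and such that \eqref{eq:approx} holds for $p=p_x$ and all $n\geq0$. Every orbit of $T$ is contained in a compact subset of $(0,\infty)^\Omega$.
\end{enumerate}
\end{theorem}

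The algebraic half of the proof is the next lemma. Its last step, in which a positivity certificate is followed by a normalisation, is borrowed from Mossel and Peres~\cite{MP}, who use it to simulate rational functions of a biased coin.

\begin{lemma}[completeness of normalisation]\label{lem:circuits}
Every admissible map is a circuit of depth $D$ for all sufficiently large $D$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:circuits}]
For $D\geq1$, let $\mC_D$ be the set of circuits $[0,1]^d\to[0,1]$ of depth $D$, and let $\mC$ be the union of these sets. Circuits of equal depth can be run side by side, because an elementary function may ignore some of its arguments. It therefore suffices to show that the sets $\mC_D$ increase with $D$, and that $\mC$ contains every admissible function.

Let $f\in\mC_D$ have last layer $N/(N+N')$. For small rational $\eta>0$, subtracting $\eta(N+N')$ from both $N$ and $N'$ leaves them strictly positive. Hence $f^\eta=(f-\eta)/(1-2\eta)$ also belongs to $\mC_D$. Both $f$ and $1-f$ are obtained by applying to $f^\eta$ an affine function that maps $[0,1]$ onto $[\eta,1-\eta]$. This gives the following rule.
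\begin{itemize}
\item[$(*)$] If $U$ and $V$ are non-zero combinations, with non-negative rational coefficients, of functions $f$ and $1-f$ with $f\in\mC_D$, then $U/(U+V)\in\mC_{D+1}$.
\end{itemize}
Taking $U=f$ and $V=1-f$ shows that $\mC_D\subseteq\mC_{D+1}$.

Next we show that $\mC$ is closed under products. Let $f,g\in\mC_D$, choose $\eta$ with $g^\eta\in\mC_D$, and take a rational $\kappa\in(0,\eta)$. As affine functions of $g^\eta$, both $\kappa(1-g)$ and $g-\kappa(1-g)$ are strictly positive on $[0,1]$. Their sum is $g$, so $h=\kappa(1-g)/g$ lies in $\mC_{D+1}$. By $(*)$,
\[
 fg=\frac{f}{f+\big((1-f)+h/\kappa\big)}\in\mC_{D+2}.
\]

An admissible function can be written as $U/(U+V)$ with polynomials $U$ and $V$ strictly positive on $[0,1]^d$. They remain strictly positive on $[-\theta,1+\theta]^d$ for some rational $\theta>0$. Put $t_i=(x_i+\theta)/(1+2\theta)$, so that $t_i$ and $1-t_i$ are elementary. As polynomials in $t$, both $U$ and $V$ are strictly positive on $[0,1]^d$. Expand them in the Bernstein basis
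\[
 \prod_{i=1}^d\binom n{k_i}t_i^{k_i}(1-t_i)^{n-k_i},\qquad 0\leq k_i\leq n.
\]
The monomial $\prod_it_i^{a_i}$ has coefficients $\prod_i\binom{k_i}{a_i}/\binom n{a_i}$, which differ from $\prod_i(k_i/n)^{a_i}$ by $o(1)$ as $n\to\infty$, uniformly in $k$. For large $n$, all coefficients of $U$ and $V$ are therefore positive. Thus $U$ and $V$ are positive rational combinations of members of $\mC$, and $(*)$ applies.
\end{proof}

It remains to turn circuits into schemes. We arrange the layers in a ring, through which the data move as in a pipeline.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In part~\ref{it:three} we may assume that $F$ is admissible, by the Weierstrass approximation theorem and after halving $\delta$. In both parts, use Lemma~\ref{lem:circuits} to write $F$ as a circuit whose depth $D$ is divisible by $6$. Index the layers by $\ell\in\Z/D\Z$, so that layer $1$ is applied first and layer $0$ last.

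For each coordinate $N/(N+N')$ of layer $\ell$, introduce two \emph{nodes} $a$ and $\bar a$ of that layer, with $\bar{\bar a}=a$, and put $N_a=N$ and $N_{\bar a}=N'$. The nodes are meant to carry the values
\[
 z_a=\frac{N_a}{N_a+N_{\bar a}},
\]
that is, the coordinate and its complement. We can write
\begin{equation}\label{eq:forms}
 N_a=b_a+\sum_c w_{ca}z_c,\qquad b_a>0,\quad w_{ca}>0,
\end{equation}
where $c$ runs over the nodes of the preceding layer. Indeed, an affine function on a cube is its minimum plus a non-negative combination of the $x_i$ and $1-x_i$. The identity $1=x_i+(1-x_i)$ then lets us move a small part of the constant term into every coefficient. Multiplying all the $N_a$ by one small rational constant does not change the layers, so we may assume that $\sum_aw_{ca}<1/3$ for every $c$.

For each term $w_{ca}z_c$ we introduce a cell, called a \emph{wire} from $c$, of \emph{weight} $w_{ca}$. Let $\In(a)$ be the set of wires belonging to the terms of $N_a$. Further wires are added below, in such a way that the set $\Out(c)$ of all wires from $c$ has total weight $1$. We say that $c$ \emph{holds} the value $z$ if each wire from $c$ has mass $z$ times its weight. The $j$-th coordinate of $\varphi(p)$ is defined as the total mass of $\Out(a)$, where $a$ is the node for the $j$-th coordinate of layer $0$.

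\medskip
\emph{Part~\ref{it:four}.}
Add to each node one spare wire that brings its total weight to $1$. The wires are the only cells. For each node $a$ of layer $\ell$ we prescribe the following blocks, with steps counted modulo $4$:
\[
\begin{array}{c|l|c}
 \text{step}&\text{block}&\text{target}\\\hline
 2\ell-2&\text{each wire from $a$ by itself}&b_{\bar a}\cdot(\text{its weight})\\
 2\ell-1&\In(\bar a)\cup\Out(a)&1/b_{\bar a}\\
 2\ell&\Out(a)\cup\Out(\bar a)&1
\end{array}
\]
The residues are well defined because $D$ is even. At the remaining step $2\ell+1$, the wires from $a$ lie in the blocks prescribed for layer $\ell+1$. The exception is the spare wire, which we reset to $1$ at that step. Each cell thus lies in exactly one block for each residue, and we have a scheme with four marginals.

Suppose that after a step $t\equiv2\ell-2$ the nodes $c$ of layer $\ell-1$ hold values $z_c$. That step has reset the wires of layer $\ell$, so that $a$ holds $b_{\bar a}$. By~\eqref{eq:forms}, the block $\In(\bar a)\cup\Out(a)$ has mass $N_{\bar a}$. After step $t+1$ the node $a$ therefore holds the inverse mass $1/N_{\bar a}$, and after step $t+2$ it holds
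\[
 \frac{1/N_{\bar a}}{1/N_{\bar a}+1/N_a}=\frac{N_a}{N_a+N_{\bar a}}.
\]
So two steps evaluate one layer exactly.

Whatever the initial table, the last three steps of any round leave the nodes of layer $0$ holding positive values with $z_a+z_{\bar a}=1$. The next $2D$ steps evaluate $F$ on these values. This proves the identity with $m=D/2$. For $p_x$, take any table in which layer $0$ holds the coordinates of $x$ and their complements, and each node $a$ of layer $1$ holds $b_{\bar a}$.

\medskip
\emph{Part~\ref{it:three}.}
With three marginals, a cell that takes part in three operations cannot also be reset. We will instead let it dominate one of its blocks, which resets it approximately.

Put $S_a=N_a+N_{\bar a}$. For each node $a$, add a second family $\In'(a)$ of wires, one of weight $w_{ca}+w_{c\bar a}$ from each node $c$ of the preceding layer. The wires from $c$ now have total weight $3\sum_aw_{ca}<1$, and we again add a spare wire. We also give each node $a$ four further cells $A_a$, $B_a$, $C_a$ and $M_a$. For a small rational $\varepsilon>0$ and a node $a$ of layer $\ell$, we prescribe the following blocks, with steps counted modulo $3$:
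\[
\begin{array}{c|l|c|l}
 \text{step}&\text{block}&\text{target}&\text{reset in the preceding step}\\\hline
 4\ell-3&\In(a)\cup\{A_a\}&1/b_a&A_a\text{ to }b_a\\
 4\ell-3&\In'(a)\cup\{B_a,M_a\}&1&B_a\text{ to }b_a+b_{\bar a}\\
 4\ell-2&\{M_a,A_a\}&1/\varepsilon&\\
 4\ell-1&\{M_a,C_a\}&\varepsilon&C_a\text{ to }\varepsilon\\
 4\ell&\{C_a\}\cup\Out(a)&1/\varepsilon&\text{each wire from $a$ to }\varepsilon^3\cdot(\text{its weight})
\end{array}
\]
The residues are well defined because $3$ divides $D$. At step $4\ell+1$ the wires from $a$ lie in the blocks of layer $\ell+1$, except for the spare wire. We reset that wire to $1$ at step $4\ell+1$, and we reset $B_a$ to $1$ at step $4\ell-2$. Every cell is now assigned one block at each of three consecutive steps, so we have a scheme with three marginals.

Consider a passage through the four steps of the list, starting after the first round. At its beginning the nodes of the preceding layer hold some positive values. Let $N_a$ and $S_a$ be evaluated on these values by~\eqref{eq:forms}. The cell $M_a$ has just been fitted in a block with target $\varepsilon$, so it has mass $\varepsilon/\nu$ for some $\nu\geq1$.

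After the first of the four steps, $A_a$ has mass $1/N_a$ and $M_a$ has mass $1/(1+S_a\nu/\varepsilon)$. After the second, $M_a$ has mass $\zeta$, where
\begin{equation}\label{eq:zeta}
 \frac1\zeta=\frac{S_a}{N_a}\,\nu+\varepsilon\Big(1+\frac1{N_a}\Big).
\end{equation}
After the third, $C_a$ has mass $\varepsilon^2/(\zeta+\varepsilon)$ and $M_a$ has mass $\varepsilon/\nu'$. After the fourth, $a$ holds a value $z_a$. These two numbers are
\begin{equation}\label{eq:out}
 \nu'=1+\frac\varepsilon\zeta,\qquad z_a=\frac{\zeta+\varepsilon}{1+\varepsilon(\zeta+\varepsilon)}.
\end{equation}
The next passage begins with $\nu'$ in place of $\nu$.

Since all coefficients in~\eqref{eq:forms} are positive, there is a constant $\Gamma$, depending only on the circuit, such that
\[
 1\leq S_a/N_a\leq\Gamma\qquad\text{and}\qquad 1+1/N_a\leq\Gamma
\]
for every node and all non-negative input values. Assume that $\varepsilon\Gamma\leq1/4$. By \eqref{eq:zeta} and~\eqref{eq:out},
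\[
 \nu'\leq1+\varepsilon\Gamma(\nu+1)\leq\frac54+\frac\nu4 .
\]
Hence $\nu\leq2$ after finitely many rounds, and from the following round on
\begin{equation}\label{eq:nu}
 1\leq\nu\leq1+3\varepsilon\Gamma .
\end{equation}
This bound is preserved whatever the input values are.

Once \eqref{eq:nu} holds at every node, \eqref{eq:zeta} and \eqref{eq:out} give $z_a=N_a/S_a+O(\varepsilon)$, with a constant depending only on the circuit. In particular $z_a+z_{\bar a}=1+O(\varepsilon)$. Also $0<z_a<1$ for small $\varepsilon$, because $1/\Gamma\leq N_a/S_a\leq1-1/\Gamma$. Each $N_a/S_a$ is a Lipschitz function of input values in $[0,1]$. The next $4D$ steps after the end of a round therefore evaluate $F$ with error $O(\varepsilon)$. This proves \eqref{eq:approx} with $m=4D/3$, for $\varepsilon$ small enough.

To construct $p_x$, take a table at the end of a round, late enough in some orbit that \eqref{eq:nu} has held for two rounds. Overwrite the wires from layer $0$ so that its nodes hold the coordinates of $x$ and their complements. This only changes the input values of layer $1$, so the estimates above hold from the start.

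Finally, consider any orbit. After the first step, all masses are bounded above by the largest target. Hence all later multipliers are bounded below by a positive constant. Every cell other than the $M_a$ is reset in each round. By~\eqref{eq:nu}, each $M_a$ eventually has mass at least $\varepsilon/2$ once in each round. All masses are therefore also bounded away from zero.
\end{proof}

\begin{example}
Let $\rho$ be the rotation of the plane with cosine $3/5$ and sine $4/5$. It has infinite order, since the only roots of unity in $\mathbb Q(i)$ are $\pm1$ and $\pm i$. The map
\[
 F(w)=\frac{2\rho w}{1+\|w\|^2}
\]
sends $[-2,2]^2$ into the closed unit disc, so it is admissible after an affine change of coordinates. For $w\neq0$ the norms $\|F^n(w)\|$ tend to $1$, and the orbit accumulates on the whole unit circle.

Apply part~\ref{it:four} of Theorem~\ref{thm:main}. The map $\varphi\circ T^m$ is rational and not constant, so it takes the value corresponding to $w=0$ only on a proper algebraic subset. For every other table $p$, the accumulation points of the bounded sequence $T^{nm}p$ are mapped by $\varphi$ onto a circle. We obtain four rational marginals for which \emph{almost every} initial table leads to a continuum of accumulation points.
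\end{example}

For three marginals we can reach the same conclusion for suitable initial tables, using the interval covering argument familiar from~\cite{LY}.

\begin{corollary}\label{cor:chaos}
There are a scheme with three marginals and rational targets, an integer $m$, a linear functional $\varphi$ and disjoint compact intervals $I_0$ and $I_1$ with the following property: for every sequence $s\in\{0,1\}^{\mathbb N}$, some table $p$ satisfies $\varphi(T^{nm}p)\in I_{s_n}$ for all $n\geq0$. For some initial table, IPF on this scheme has a continuum of accumulation points.
\end{corollary}

\begin{proof}
Let $I_0=[0.2,0.4]$ and $I_1=[0.6,0.8]$. Take a continuous $F\colon[0,1]\to[0,1]$ with $F(0.2)=F(0.8)=0$ and $F(0.4)=F(0.6)=1$, and apply part~\ref{it:three} of Theorem~\ref{thm:main} with $\delta=0.1$. The functions $\xi_n(x)=\varphi(T^{nm}p_x)$ are continuous, $\xi_0$ is the identity, and $|\xi_{n+1}-F\circ\xi_n|<0.1$.

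Put $J_0=I_{s_0}$, and suppose that $J_n$ is a compact interval with $\xi_n(J_n)=I_{s_n}$. On $J_n$ the function $\xi_{n+1}$ takes a value below $0.1$ and a value above $0.9$. It therefore maps some compact subinterval $J_{n+1}\subseteq J_n$ onto $I_{s_{n+1}}$. Any $x\in\bigcap_nJ_n$ gives the required table $p=p_x$.

Now let $s$ contain every finite word infinitely often, and let $p$ be the corresponding table. Given $s'\in\{0,1\}^{\mathbb N}$, choose $n_j\to\infty$ such that the first $j$ letters of $s'$ occur in $s$ starting at position $n_j$. The orbit of $p$ lies in a compact subset of $(0,\infty)^\Omega$, so a subsequence of $T^{n_jm}p$ converges to a table $q$. By continuity of $T$, we have $\varphi(T^{nm}q)\in I_{s'_n}$ for all $n$. Distinct sequences $s'$ thus give distinct accumulation points $q$.
\end{proof}

\begin{remark}
The number three is optimal in Theorem~\ref{thm:seven}, in part~\ref{it:three} of Theorem~\ref{thm:main} and in Corollary~\ref{cor:chaos}. With two marginals, the even and the odd steps of IPF always converge~\cite{GR}.
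\end{remark}

\section{Conclusions and future work}\label{sec:future}

Together with the theorem of Gietl and Reffel, our results settle the limit cycle problem for every number of marginals: a limit cycle is guaranteed if and only if $k\leq2$. Beyond that threshold, repeatedly exchanging masses while keeping normalisations is enough to carry out general computations. Two directions remain open:
\begin{itemize}
\item making the simulation exact for three marginals;
\item finding conditions on the data that do guarantee a limit cycle.
\end{itemize}

\textbf{On exact simulation.} The cells $M_a$ in the proof of Theorem~\ref{thm:main} are never reset, and they retain a trace of their previous value through the number $\nu$. We can make this trace as small as we wish, but we do not know whether it can be cancelled. We also do not know whether the existence of a limit cycle is decidable from rational data.

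\smallskip
\textbf{On mild inconsistency.} The targets in our examples span many orders of magnitude and are far from consistent. Our results therefore leave room for a positive theorem on nearly consistent data, which would account for the cycles seen in practice. It would be useful to know how much inconsistency is needed to destroy the limit cycle, and how this amount depends on the size of the table.

\end{document}
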